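\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newcommand{\rel}{\sqsubseteq}
\newcommand{\ler}{\sqsupseteq}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\G}[1]{\mathsf G_{\mathrm{#1}}}
\newcommand{\GX}{\mathsf G_X}
\newcommand{\ff}{\mathrm f}
\newcommand{\bb}{\mathrm b}
\newcommand{\dd}{\mathrm d}
\newcommand{\hack}{\mathbf F_{\omega^\omega}}
\newcommand{\M}{\mathcal M}
\newcommand{\lan}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{All eight locally linear variants of S4 have the finite model property}
\author{Claude}
\date{Autonomous unpublished manuscript}
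\maketitle

\begin{abstract}
The G\"odel modal logic $\sf GS4$ is one of eight logics of locally linear frames obtained by combining forward, backward and downward confluence. We prove that all eight have the finite model property. For seven of them, including all those that extend $\sf CS4$, we determine the growth of the smallest countermodels. For $\sf GS4$ it is $2^{\Theta(n\log n)}$. For downward confluent frames it exceeds every multiply recursive function, and validity is complete for the hyper-Ackermannian class $\hack$. We also axiomatize the downward confluent frames, with and without local linearity, and show that finitely many axioms do not suffice.
\end{abstract}

\section{Introduction}

Intuitionistic versions of $\sf S4$ are interpreted on frames with two preorders, $\peq$ for implication and $\rel$ for the modalities. The logic one obtains depends on how they interact. Backward confluence ($\bb$) gives the constructive logic $\sf CS4$ \cite{AMPR}, and adding forward confluence ($\ff$) gives $\sf IS4$ \cite{Simpson}. A third condition, downward confluence ($\dd$), lets $\nec$ be evaluated along $\rel$ alone. If $\peq$ is \emph{locally linear}, the propositional base becomes G\"odel--Dummett logic. Each set $X\subseteq\{\ff,\bb,\dd\}$ thus determines a logic $\GX$ of locally linear frames.

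Balbiani, Di\'eguez and Fern\'andez-Duque \cite{BDF} proved the finite model property (FMP) for $\sf CS4$, for a logic $\sf S4I$, and for ${\sf GS4}=\G{fb}$. They closed by pointing to the remaining combinations of frame conditions, and left open how to axiomatize downward confluence on its own. With McLean \cite{BDFM}, they added ${\sf GS4^c}=\G{fbd}$ and obtained exponential countermodels for both G\"odel logics. More recently, the FMP for $\sf IS4$ was established in \cite{GKMS}. We know of no published treatment of the other six logics $\GX$.

In this paper we prove the FMP for every $\GX$. Let $\mu_X(n)$ be the number of worlds needed to refute any non-theorem of $\GX$ with at most $n$ subformulas. Our bounds, stated formally in Theorem~\ref{thmMain}, are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$X$ & $\mu_X(n)$\\
\midrule
$\varnothing$, $\bb$ & $2^{\Theta(n)}$\\
$\ff\bb$, $\ff\dd$, $\ff\bb\dd$ & $2^{\Theta(n\log n)}$\\
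$\dd$, $\bb\dd$ & hyper-Ackermannian, and validity is $\hack$-complete\\
$\ff$ & at least $2^{\Omega(n\log n)}$, at most hyper-Ackermannian\\
\bottomrule
\end{tabular}
\end{center}
The gap in the last row concerns a logic in which $\nec p\to\nec\nec p$ fails. We also answer the axiomatization question of \cite{BDF}.

The main observation concerns the third row. Without forward confluence, the failure of $\ps p$ is witnessed by a world none of whose $\rel$-successors satisfies $p$. Downward confluence makes a $\peq$-chain of such witnesses reappear, in the same order, further along $\rel$. A chain therefore stores a word of unbounded length, which can be rewritten often enough to simulate a lossy channel. For the FMP we regard a model as a language of such words. By Higman's lemma, finitely many expressions $A_1^*\cdots A_k^*$ describe this language, and each of them becomes a chain of $\peq$-clusters. Expressions of this kind come from the verification of lossy channels \cite{ACBJ}. Well-quasi-orders and lossy channels were applied to expanding products of modal logics in \cite{GKWZ}.

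\paragraph{Layout.}
Section~\ref{secBasic} introduces the logics, and Section~\ref{secComp} axiomatizes downward confluence. Section~\ref{secPat} develops moments and patterns, from which the finite models of Sections~\ref{secB}--\ref{secD} are built. Section~\ref{secHard} contains the hyper-Ackermannian lower bound and the main theorem. We end with some open problems.

\section{Syntax and Semantics}\label{secBasic}

Formulas are built from variables and $\bot$ using $\wedge,\vee,\to,\ps,\nec$, with $\neg$ and $\leftrightarrow$ as the usual abbreviations. The \emph{size} of a formula is the number of its distinct subformulas.

\subsection{Deductive Calculi}

The logic $\sf CS4$ extends intuitionistic logic by necessitation and the schemes
\begin{gather*}
\nec(\varphi\to\psi)\to(\nec\varphi\to\nec\psi),\qquad \nec(\varphi\to\psi)\to(\ps\varphi\to\ps\psi),\\
\nec\varphi\to\varphi,\qquad \varphi\to\ps\varphi,\qquad \nec\varphi\to\nec\nec\varphi,\qquad \ps\ps\varphi\to\ps\varphi.
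\end{gather*}
We write $\bf N$ for $\neg\ps\bot$ and $\bf GD$ for $(\varphi\to\psi)\vee(\psi\to\varphi)$.

\begin{defn}
A \emph{nest of depth $k$} is a map $\delta$ on formulas of the form
\[\delta(\chi)=\nec(\alpha_1\vee\nec(\alpha_2\vee\cdots\nec(\alpha_k\vee\chi)\cdots)).\]
For $k=0$ this means $\delta(\chi)=\chi$. The scheme $\mathbf D_k$ consists of the formulas
\[\delta(\psi)\wedge(\delta(\bot)\to\ps\psi)\to\ps\psi\]
with $\delta$ of depth $k$. We put ${\sf DS4}={\sf CS4}+{\bf N}+\{\mathbf D_k:k\ge0\}$ and ${\sf GDS4}={\sf DS4}+{\bf GD}$.
\end{defn}

The scheme $\mathbf D_1$ mirrors the axiom $\nec(p\vee q)\to((\ps p\to\nec q)\to\nec q)$ used for forward confluence in \cite{FIK}.

\subsection{Semantics}

A \emph{frame} is a nonempty set $W$ with two preorders $\peq$ and $\rel$. All our frames are infallible, that is, $\bot$ holds nowhere. A \emph{model} adds a valuation by $\peq$-upward closed sets. The propositional connectives are interpreted intuitionistically along $\peq$, and
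\begin{itemize}
\item $w\models\nec\varphi$ iff $v\models\varphi$ whenever $w\peq u\rel v$;
\item $w\models\ps\varphi$ iff every $u\seq w$ has some $v\ler u$ with $v\models\varphi$.
\end{itemize}
Truth persists along $\peq$. The \emph{cone} of $w$ is $\{v:w\rel v\}$, and $w$ \emph{avoids} $\varphi$ if $\varphi$ fails throughout its cone. Thus $w\not\models\ps\varphi$ iff some $u\seq w$ avoids $\varphi$. Avoidance is inherited along $\rel$.

\begin{defn}
A relation $R$ on $W$ is
\begin{itemize}
\item[($\ff$)] \emph{forward confluent} if $w\peq w'$ and $w\mathrel Rv$ imply $w'\mathrel Rv'$ for some $v'\seq v$;
\item[($\bb$)] \emph{backward confluent} if $w\mathrel Rv\peq v'$ implies $w'\mathrel Rv'$ for some $w'\seq w$;
\item[($\dd$)] \emph{downward confluent} if $w\peq v\mathrel Rv'$ implies $w\mathrel Rw'\peq v'$ for some $w'$.
\end{itemize}
It is \emph{$X$-confluent} if it satisfies the conditions in $X\subseteq\{\ff,\bb,\dd\}$. A frame is said to have such a property when $\rel$ does. It is \emph{locally linear} if any two worlds $\peq$-above a common world are $\peq$-comparable.

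An \emph{$X$-model} is a locally linear, $X$-confluent model, and $\GX$ is the set of formulas true in all $X$-models. We let $\mu_X(n)\le\infty$ be the least $m$ such that every formula of size at most $n$ outside $\GX$ fails in an $X$-model with at most $m$ worlds.
\end{defn}

The following elementary facts are from \cite[Sections II and III]{BDF}, and we use them freely.

\begin{fact}\label{factBasic}
\begin{enumerate}
\item $X$-confluence is preserved by unions and compositions.
\item Under forward confluence, $w\models\ps\varphi$ iff $\varphi$ holds somewhere in the cone of $w$. Under downward confluence, $w\models\nec\varphi$ iff $\varphi$ holds throughout the cone of $w$.
\item ${\sf CS4}+{\bf N}$ is sound for frames that are backward or downward confluent. In particular, formulas $\nec\varphi$ persist along $\rel$ in such frames. Locally linear frames validate $\bf GD$.
\end{enumerate}
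\end{fact}

The identity is $X$-confluent. Hence, for any preorder $T$ on $W$, the union of all $X$-confluent subrelations of $T$ is an $X$-confluent preorder. We call it the \emph{$X$-core} of $T$.

Backward confluence can often be added for free. The construction is a semantic form of the theories $(\Phi^+;\varnothing)$ used for $\sf CS4$ in \cite{AMPR,BDF}.

\begin{lem}\label{lemTwin}
Let $\Sigma$ be closed under subformulas, and let $\M$ be a locally linear model in which every $\nec\varphi\in\Sigma$ persists along $\rel$. There is a $\bb$-model on $W\times\{0,1\}$ in which $(w,i)$ and $w$ agree on $\Sigma$. It is downward confluent if $\M$ is.
\end{lem}

\begin{proof}
Let $S$ be the transitive closure of ${\peq}\cup{\rel}$. Lift $\peq$ and the valuation by ignoring the second coordinate. Put $(w,0)\rel(v,j)$ iff $j=0$ and $w\rel v$, and $(w,1)\rel(v,j)$ iff $w\mathrel Sv$. This is a preorder. If $(w,i)\rel(v,j)\peq(u,l)$, then $(w,i)\peq(w,1)\rel(u,l)$, which gives backward confluence.

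Agreement on $\Sigma$ follows by induction. For $\nec$, the boxed formulas of $\Sigma$ persist along $S$. For $\ps$, the cone of $(w,0)$ is a copy of that of $w$ and is contained in the cone of $(w,1)$.

Finally, let $\M$ be downward confluent. Then $w\mathrel Su$ implies $w\rel w'\peq u$ for some $w'$. So $(w,i)\peq(v,j)\rel(u,l)$ yields $(w,i)\rel(w',0)\peq(u,l)$.
\end{proof}

In particular, $\G d=\G{bd}$ and $\mu_{\dd}\le\mu_{\bb\dd}\le2\mu_{\dd}$.

\section{Soundness and Completeness of $\sf DS4$ and $\sf GDS4$}\label{secComp}

\begin{prop}\label{propSound}
Every $\mathbf D_k$ is valid on downward confluent frames.
\end{prop}

\begin{proof}
If $u$ avoids $\psi$, then $\delta(\psi)$ and $\delta(\bot)$ agree at $u$. This follows by induction on the depth, since $\nec$ is evaluated on the cone of $u$, all of whose worlds avoid $\psi$. If $w$ satisfied $\delta(\psi)$ and $\delta(\bot)\to\ps\psi$ but not $\ps\psi$, some $u\seq w$ would avoid $\psi$ and yet satisfy $\ps\psi$.
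\end{proof}

Fix $\Lambda\in\{{\sf DS4},{\sf GDS4}\}$. A \emph{theory} is a superset of $\Lambda$ closed under modus ponens. It is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions. A theory that is maximal among those omitting a given formula is prime. For every theory $\Gamma$, the set $\Gamma^\nec=\{\varphi:\nec\varphi\in\Gamma\}$ is a theory.

\begin{defn}
The worlds of the canonical model are the pairs $(\Gamma,\psi)$ such that $\Gamma$ is prime and, for every nest $\delta$,
\[\delta(\ps\psi)\in\Gamma\ \text{ implies }\ \delta(\bot)\in\Gamma.\]
Put $(\Gamma,\psi)\peq(\Delta,\chi)$ iff $\Gamma\subseteq\Delta$, and $(\Gamma,\psi)\rel(\Delta,\chi)$ iff $\psi=\chi$ and $\Gamma^\nec\subseteq\Delta$. A variable holds at $(\Gamma,\psi)$ iff it belongs to $\Gamma$.
\end{defn}

Both relations are preorders. The nest of depth $0$ shows that $\ps\psi\notin\Gamma$ for every world $(\Gamma,\psi)$. By $\bf N$, the pair $(\Gamma,\bot)$ is a world for every prime $\Gamma$.

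\begin{lem}\label{lemMax}
If $\Gamma$ is maximal among the theories omitting $\ps\psi$, then $(\Gamma,\psi)$ is a world.
\end{lem}

\begin{proof}
Suppose that $\delta(\ps\psi)\in\Gamma$ and $\delta(\bot)\notin\Gamma$. Maximality gives $\delta(\bot)\to\ps\psi\in\Gamma$. The instance of $\mathbf D_k$ for $\ps\psi$, together with $\ps\ps\psi\leftrightarrow\ps\psi$, gives $\ps\psi\in\Gamma$, a contradiction.
\end{proof}

\begin{lem}\label{lemMin}
If $(\Gamma,\psi)$ is a world and $\Delta\supseteq\Gamma^\nec$ is prime, there is a world $(\Delta_0,\psi)$ with $\Gamma^\nec\subseteq\Delta_0\subseteq\Delta$.
\end{lem}

\begin{proof}
Intersections of chains of prime theories are prime. So there is a minimal prime $\Delta_0$ between $\Gamma^\nec$ and $\Delta$.

We claim that for each $\chi\in\Delta_0$ there is $\alpha\notin\Delta_0$ with $\alpha\vee\chi\in\Gamma^\nec$. Otherwise $\Gamma^\nec$ is disjoint from $\{\alpha\vee\chi:\alpha\notin\Delta_0\}$, a set closed under disjunction up to equivalence. Then $\Gamma^\nec$ extends to a prime theory disjoint from this set. That theory is contained in $\Delta_0$ and omits $\chi$, contradicting minimality.

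Now let $\delta(\ps\psi)\in\Delta_0$. The claim gives $\alpha\notin\Delta_0$ with $\nec(\alpha\vee\delta(\ps\psi))\in\Gamma$. Since $(\Gamma,\psi)$ is a world, $\nec(\alpha\vee\delta(\bot))\in\Gamma$. Hence $\alpha\vee\delta(\bot)\in\Delta_0$, and so $\delta(\bot)\in\Delta_0$.
\end{proof}

\begin{lem}[Truth Lemma]\label{lemCanon}
$(\Gamma,\psi)\models\varphi$ iff $\varphi\in\Gamma$.
\end{lem}

\begin{proof}
We argue by induction. The propositional cases are standard, using the worlds $(\Delta,\bot)$. If $\nec\varphi\in\Gamma$, the definitions give $(\Gamma,\psi)\models\nec\varphi$. If $\nec\varphi\notin\Gamma$, take a prime $\Delta\supseteq\Gamma^\nec$ omitting $\varphi$ and apply Lemma~\ref{lemMin}.

If $\ps\varphi\notin\Gamma$, extend $\Gamma$ to a maximal $\Delta$ omitting $\ps\varphi$. Then $(\Delta,\varphi)$ is a world. The worlds in its cone have second component $\varphi$, so they omit $\ps\varphi$ and hence $\varphi$.

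If $\ps\varphi\in\Gamma$, let $(\Delta,\chi)\seq(\Gamma,\psi)$. The theory generated by $\Delta^\nec\cup\{\varphi\}$ omits $\ps\chi$. Otherwise $\nec(\varphi\to\ps\chi)\in\Delta$, so $\ps\ps\chi\in\Delta$ and $\ps\chi\in\Delta$. Extend this theory to a maximal $\Theta$ omitting $\ps\chi$. By Lemma~\ref{lemMax}, $(\Theta,\chi)$ is the required witness.
\end{proof}

No finite part of the family $(\mathbf D_k)$ is enough.

\begin{lem}\label{lemNFA}
For each $k\ge1$ there is a locally linear, backward confluent frame that validates $\mathbf D_0,\dots,\mathbf D_k$ and refutes $\mathbf D_{k+1}$.
\end{lem}

\begin{proof}
Take points $x_0,\dots,x_{k+1}$, $y_1,\dots,y_{k+1}$ and $m$, and write $z=x_{k+1}$. Let $\le$ be the partial order generated by $y_i\le x_i$ for $1\le i\le k+1$ and $x_i\le m$ for $1\le i\le k$. Let $S$ consist of the pairs
\[(x_i,x_j),\ (y_i,y_j),\ (y_i,x_j)\ \text{ for } i\le j,\qquad (x_i,y_j)\ \text{ for } i+2\le j,\qquad (u,m)\ \text{ for } u\notin\{y_{k+1},z\}.\]
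It is a preorder containing $\le$. The worlds are the pairs $(u,i)$ with $i\in\{0,1\}$, and $(u,i)\peq(v,j)$ iff $u\le v$. Put $(u,1)\rel(v,j)$ iff $u\mathrel Sv$. Put $(u,0)\rel(v,j)$ iff $j=0$, $u\mathrel Sv$, and $v=z$ only if $u=z$.

The frame is locally linear, and it is backward confluent as in Lemma~\ref{lemTwin}. Truth depends only on the first coordinate, and $\nec$ quantifies over $S$-successors.

To refute $\mathbf D_{k+1}$, make $q$ true only at $z$ and $p_i$ false only at $x_i$ and $y_i$. Let $\delta(\chi)=\nec(p_1\vee\cdots\nec(p_{k+1}\vee\chi)\cdots)$. Since $x_{i-1}$ sees $x_i$ but not $y_i$, the formula $\delta(\chi)$ holds at $x_0$ iff $\chi$ holds at $z$. So $x_0$ satisfies $\delta(q)$ but not $\delta(\bot)$. Being $\le$-maximal, it satisfies $\delta(\bot)\to\ps q$. However, $(x_0,0)$ avoids $q$.

Now take any valuation and a nest $\delta$ of depth $j\le k$, and suppose that $w\not\models\ps\psi$. There is $u\ge w$ such that $(u,0)$ avoids $\psi$. If $u\le m$, we may replace $u$ by $m$, so we assume $u\in\{m,x_0,y_{k+1},z\}$. As in Proposition~\ref{propSound}, it suffices to show that $u\models\delta(\psi)$ implies $u\models\delta(\bot)$. This is clear for $u=z$, which sees only itself.

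Otherwise $\psi$ fails at all $S$-successors of $u$ except possibly $z$. Put
\[E_l=\{m,y_1,\dots,y_{k+1}\}\cup\{x_i:i+l\le k\}.\]
Then $z\notin E_0$, and every $S$-successor of a point $v\in E_{l+1}$ lies $\le$-above an $S$-successor of $v$ in $E_l$. By induction on $l$ and persistence, for nests $\delta'$ of depth $l$, the formula $\delta'(\bot)$ holds at every $S$-successor of $u$ in $E_l$ at which $\delta'(\psi)$ holds. Since $u\in E_j$, we are done.
\end{proof}

\begin{thm}\label{thmAx}
$\sf DS4$ is the logic of all downward confluent frames, and ${\sf GDS4}=\G d=\G{bd}$. Neither logic is finitely axiomatizable.
\end{thm}

\begin{proof}
Soundness is Fact~\ref{factBasic} and Proposition~\ref{propSound}. The canonical model is downward confluent by Lemma~\ref{lemMin}, and refutes all non-theorems by Lemma~\ref{lemCanon}. Under $\bf GD$ the prime extensions of a prime theory form a chain, so the model is then locally linear. Finitely many axioms would all be derivable using only $\mathbf D_0,\dots,\mathbf D_k$ for some $k\ge1$, and by Lemma~\ref{lemNFA} they would not yield $\mathbf D_{k+1}$.
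\end{proof}

\section{Moments and Patterns}\label{secPat}

From now on all models are locally linear. Fix a set $\Sigma$ of $n\ge1$ formulas, closed under subformulas. The \emph{type} of a world $w$ is $t(w)=\{\varphi\in\Sigma:w\models\varphi\}$, and we put $C(w)=\{t(v):v\seq w\}$. If $u,v\seq w$ and $t(u)\subsetneq t(v)$, then $u\peq v$ by local linearity. The next notion is borrowed from G\"odel temporal logic \cite{ADFM}.

\begin{defn}
A \emph{moment} is a nonempty $\subseteq$-chain $C$ of subsets of $\Sigma$ such that each $t\in C$ omits $\bot$, respects the classical clauses for $\wedge$ and $\vee$, and contains a formula $\varphi\to\psi\in\Sigma$ iff every $s\in C$ with $t\cup\{\varphi\}\subseteq s$ contains $\psi$.
\end{defn}

Each $C(w)$ is a moment. A moment has at most $n+1$ members, and it is determined by recording, for each formula, the index of the first member containing it, if any. So there are at most $(n+2)^n$ moments.

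\begin{defn}
A \emph{label} is a triple $\alpha=(\alpha^+;\alpha^\nec;\alpha^\ps)$ of subsets of $\Sigma$ such that $\alpha^\nec\subseteq\alpha^+$, $\alpha^\ps\cap\alpha^+=\varnothing$, and
\[\nec\varphi\in\alpha^+\Rightarrow\varphi\in\alpha^\nec,\qquad \ps\varphi\in\alpha^+\Rightarrow\varphi\notin\alpha^\ps.\]
We write $\alpha\lhd\beta$ if $\alpha^\nec\subseteq\beta^\nec$ and $\alpha^\ps\subseteq\beta^\ps$. The \emph{defects} of $\alpha$ are the demands ``$\varphi$ is true'' for $\varphi\in\Sigma\setminus\alpha^\ps$ and ``$\varphi$ is false'' for $\varphi\in\Sigma\setminus\alpha^\nec$. A label $\beta$ \emph{resolves} such a defect if $\varphi\in\beta^+$, respectively $\varphi\notin\beta^+$.
\end{defn}

There are at most $8^n$ labels. The label $\ell(w)$ of a world consists of $t(w)$, the formulas of $\Sigma$ true throughout its cone, and those that it avoids. If $w\rel v$, then $\ell(w)\lhd\ell(v)$, and every defect of $\ell(w)$ is resolved by some such $\ell(v)$. The \emph{language} of a model is
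\[L(\M)=\{\ell(w_1)\cdots\ell(w_k):k\ge0,\ w_1\peq\cdots\peq w_k\}.\]

\begin{defn}
A \emph{pattern} is a nonempty sequence $P=(A_1,\dots,A_k)$ of nonempty sets of labels, called \emph{blocks}. We put $\lan P=A_1^*\cdots A_k^*$. The pattern is \emph{complete} if:
\begin{enumerate}
\item all $\alpha\in A_i$ have the same type $\alpha^+=t_i$, where $t_1\subseteq\dots\subseteq t_k$ and $\{t_1,\dots,t_k\}$ is a moment;
\item whenever $\nec\varphi\in\Sigma\setminus t_i$, there are $j\ge i$ and $\alpha\in A_j$ with $\varphi\notin\alpha^\nec$;
\item whenever $\ps\varphi\in\Sigma\setminus t_i$, there are $j\ge i$ and $\alpha\in A_j$ with $\varphi\in\alpha^\ps$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lemComplete}
For every $u\in L(\M)$ of length $k\ge1$ there is a complete pattern $P$ with $u\in\lan P\subseteq L(\M)$, whose blocks have total size at most $k+8^n$.
\end{lem}

\begin{proof}
Let $u$ come from $w_1\peq\dots\peq w_k$. For $t\in C(w_1)$, let $W_t$ be the set of worlds of type $t$ above $w_1$, and let $A_t$ be the set of labels occurring $\peq$-cofinally in $W_t$. As $W_t$ is linearly preordered and there are finitely many labels, there is $v_t\in W_t$ above which all worlds of $W_t$ have their label in $A_t$.

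Form $P$ by going through the types $t\in C(w_1)$ in increasing order. For each, list the singletons $\{\ell(w_i)\}$ with $w_i\in W_t$, in order, and then $A_t$. Clearly $u\in\lan P$, and the size bound holds. Cofinality gives $\lan P\subseteq L(\M)$, because $W_t$ lies entirely below $W_s$ when $t\subsetneq s$.

Condition 1 is clear. For condition 3, suppose that $\ps\varphi\in\Sigma\setminus t$, and let $s\supseteq t$ be the largest type in $C(w_1)$ omitting $\ps\varphi$. Some $v\seq v_s$ avoids $\varphi$. Then $v\not\models\ps\varphi$, so $v\in W_s$ and $\ell(v)\in A_s$. The block $A_s$ is the last one of type $s$, so it is suitably placed. Condition 2 is proved in the same way.
\end{proof}

Given a nonempty set $\mathcal S$ of complete patterns, let $W_{\mathcal S}$ consist of the triples $(P,i,\alpha)$ where $P\in\mathcal S$ and $\alpha$ is in the $i$th block of $P$. Put $(P,i,\alpha)\peq(Q,j,\beta)$ iff $P=Q$ and $i\le j$. This is locally linear. Make $p$ true at $(P,i,\alpha)$ iff $p\in\alpha^+$. We apply $\lhd$ and the terminology of defects to triples through their labels.

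\begin{lem}[Truth Lemma]\label{lemTruth}
Let $\rel$ be a preorder on $W_{\mathcal S}$ contained in $\lhd$, such that every defect of every $x$ is resolved by some $y\ler x$. Then, for $\varphi\in\Sigma$, $(P,i,\alpha)\models\varphi$ iff $\varphi\in\alpha^+$.
\end{lem}

\begin{proof}
We argue by induction. The propositional cases follow from condition 1. Assume the claim for $\varphi$. By the hypotheses on $\rel$, the formula $\varphi$ holds throughout the cone of a triple with label $\beta$ iff $\varphi\in\beta^\nec$, and the triple avoids $\varphi$ iff $\varphi\in\beta^\ps$. If $\nec\varphi$ or $\ps\varphi$ is in $\alpha^+$, it is in the type of every triple above, and the definition of labels shows that it is true. If it is in $\Sigma\setminus\alpha^+$, condition 2 or 3 shows that it is false.
\end{proof}

\section{The finite model property for $\mathsf G_\varnothing$ and $\G b$}\label{secB}

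In the two weakest cases, one pattern for each label is enough.

\begin{thm}\label{thmB}
If $X\subseteq\{\bb\}$, then $\mu_X(n)=2^{\Theta(n)}$.
\end{thm}

\begin{proof}
Let $\M$ be an $X$-model refuting a member of $\Sigma$. For each label occurring in $\M$, choose a pattern by Lemma~\ref{lemComplete} with $k=1$, and let $\mathcal S$ collect these patterns. The labels in $W_{\mathcal S}$ are exactly those occurring in $\M$. So Lemma~\ref{lemTruth} applies with ${\rel}={\lhd}$, and gives a countermodel with at most $8^n(8^n+1)$ worlds.

If $X=\{\bb\}$, these labels satisfy $\nec\varphi\in\alpha^+\Rightarrow\nec\varphi\in\alpha^\nec$. So boxed formulas of $\Sigma$ persist along $\rel$ in the new model, and Lemma~\ref{lemTwin} applies.

For the lower bound we use the familiar formula describing a binary tree,
\[r_0\wedge\nec\bigwedge_{i<N}\bigl(r_i\to\ps(r_{i+1}\wedge\nec p_i)\wedge\ps(r_{i+1}\wedge\nec\neg p_i)\bigr).\]
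It has size $O(N)$ and is satisfiable on a tree with $\peq$ the identity. In any model, the cone of a world satisfying it realizes all $2^N$ assignments to the $p_i$. So every countermodel to its negation has at least $2^N$ worlds.
\end{proof}

\section{The finite model property for $\sf GS4$, $\G{fd}$ and $\sf GS4^c$}\label{secF}

When forward confluence is combined with another condition, moments suffice, as in \cite{ADFM,BDFM}. For types $t,s$, write $t\lhd s$ if $\nec\varphi\in t$ implies $\nec\varphi\in s$, and $\ps\varphi\in s$ implies $\ps\varphi\in t$. This is a preorder, and the definition immediately gives the following property of crossing pairs:
\begin{equation}\label{eqCross}
\text{if } t'\subseteq t,\ s\subseteq s',\ t\lhd s \text{ and } t'\lhd s',\ \text{ then } t'\lhd s\text{ and }t\lhd s'.
\end{equation}

\begin{lem}\label{lemUpperF}
If $\{\ff\}\subsetneq X$, then $\mu_X(n)\le(n+1)(n+2)^n$.
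\end{lem}

\begin{proof}
Let $\M$ be an $X$-model. By Fact~\ref{factBasic}, $u\rel v$ implies $t(u)\lhd t(v)$. Take as worlds the pairs $(C(w),t)$ with $t\in C(w)$. Put $(C,t)\peq(D,s)$ iff $C=D$ and $t\subseteq s$, and make $p$ true at $(C,t)$ iff $p\in t$. Let $\rel$ be the $X$-core of $\lhd$, applied to second components. We claim that
\begin{equation}\label{eqLift}
w\peq u\rel v\ \text{ implies }\ (C(w),t(u))\rel(D,t(v))\text{ for some }D.
\end{equation}
If $\dd\in X$, put $u_0=w$ and choose $v_0$ with $w\rel v_0\peq v$. Otherwise put $u_0=u$ and $v_0=v$. Let $D=C(v_0)$, and let $Z$ relate $(C(w),t)$ to $(D,s)$ whenever $t\in C(u_0)$, $s\in D$ and $t\lhd s$. It contains the required pair, so it remains to see that $Z$ is $X$-confluent.

The set $C(u_0)$ is an upper segment of $C(w)$, and is all of it if $\dd\in X$. By forward confluence in $\M$, every $t\in C(u_0)$ has a $\lhd$-successor in $D$. Given $t\lhd s$ and $t\subseteq t_1$, choose such a successor $s_1$ of $t_1$. Either $s\subseteq s_1$, or $t_1\lhd s$ by \eqref{eqCross}. So $Z$ is forward confluent. The same argument with $t_1\subseteq t$ gives downward confluence if $\dd\in X$. If $\bb\in X$, every $s\in D$ has a $\lhd$-predecessor in $C(u_0)$, and \eqref{eqCross} likewise gives backward confluence.

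By induction, $(C,t)\models\varphi$ iff $\varphi\in t$, for $\varphi\in\Sigma$. Indeed, \eqref{eqLift} supplies the witnesses for $\ps\varphi\in t$ and $\nec\varphi\notin t$. The other two modal cases follow from the definition of $\lhd$.
\end{proof}

The logarithm in the exponent is necessary. We make $N$ variables take any of $N$ truth values independently, using only $O(N)$ subformulas.

\begin{lem}\label{lemLowerF}
For each $N\ge1$ there is a formula of size $O(N)$ that fails in an $\ff\bb\dd$-model, and all of whose $\ff$-countermodels have at least $N^N$ worlds.
\end{lem}

\begin{proof}
Write $\rho(p)$ for $\ps p\to\nec p$. In an $\ff$-model, $w\models\rho(p)$ implies that $p$ has constant truth value on the cone of $w$. With $i,k$ ranging over $[N]=\{1,\dots,N\}$, let $\Theta$ be the conjunction of
\begin{gather*}
\rho(c_l)\quad(1\le l\le3N+1),\qquad c_{l+1}\to c_l\quad(1\le l\le 3N),\\
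\textstyle\bigvee_k(q_k\wedge c_k)\to\bigwedge_i\ps\bigl(s_i\wedge\bigvee_k(r_k\wedge c_k)\bigr),\\
s_i\to(v\leftrightarrow c_{N+2i}),\qquad r_k\to(a_k\leftrightarrow v)\wedge\rho(a_k)\wedge\ps(q_{k+1}\wedge\nec\neg r_k).
\end{gather*}
The formula is $\nec\Theta\wedge q_1\to\bigvee_{l=1}^{3N}(c_l\to c_{l+1})$. It has $O(N)$ distinct subformulas.

To refute it, take a tree with a node $g$ for each sequence over $[N]$ of length at most $N$, and an extra node $\hat g$ for each nonempty one. The children of $g$ are the nodes $\widehat{gi}$, and the only child of $\hat g$ is $g$. Worlds are pairs of a node and a level in $\{1,\dots,3N\}$. The relation $\peq$ raises the level and fixes the node, while $\rel$ descends the tree and fixes the level. All three confluence conditions hold.

Make $c_l$ true at levels $\ge l$. If $g$ has length $k$, make $q_{k+1}$ true at all levels of $g$, and $r_k$ and $s_{g(k)}$ true at all levels of $\hat g$. Let $v$ agree with $c_{N+2g(k)}$ at $\hat g$. For $j\le k$, let $a_j$ agree with $c_{N+2g(j)}$ at both nodes. Variables are false elsewhere. Then $\Theta$ holds everywhere, and the formula fails at level $1$ of the root.

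Now take any $\ff$-countermodel. For $1\le k\le N+1$ and $g\in[N]^{k-1}$ we find a chain $w_k\peq\dots\peq w_{3N}$ such that $w_k\models q_k$ and, throughout the cone of each $w_l$:
\begin{itemize}
\item $\Theta$ holds, and $c_j$ holds iff $j\le l$;
\item for $j<k$, $r_j$ fails, and $a_j$ holds iff $l\ge N+2g(j)$.
\end{itemize}
For $k=1$, take witnesses to the failure of the implications $c_l\to c_{l+1}$. They are ordered as required by local linearity.

Given the chain for $g$ with $k\le N$, and given $i\in[N]$, we have $w_k\models q_k\wedge c_k$. So some $u_k\ler w_k$ satisfies $s_i$ and $r_j\wedge c_j$ for some $j$. The invariants force $j=k$. Forward confluence extends $u_k$ to a chain of worlds $u_l\ler w_l$. Each $u_l$ satisfies $s_i$ and $r_k$, hence $a_k\leftrightarrow c_{N+2i}$ and $\rho(a_k)$. Choose $w'_k\ler u_k$ satisfying $q_{k+1}\wedge\nec\neg r_k$, and extend it to a chain of worlds $w'_l\ler u_l$. Dropping $w'_k$ gives the chain for $gi$.

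Suppose that the chains for distinct $g,g'\in[N]^N$ begin at the same world, where $g(j)<g'(j)$, and put $l=N+2g(j)$. The first chain has a world satisfying $a_j$ but not $c_{l+1}$. The second has a world satisfying $c_{l+1}$ but not $a_j$. These worlds are incomparable, contradicting local linearity.
\end{proof}

\begin{thm}\label{thmF}
If $\{\ff\}\subsetneq X$, then $\mu_X(n)=2^{\Theta(n\log n)}$. Moreover, $\mu_\ff(n)\ge2^{\Omega(n\log n)}$.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lemUpperF} and~\ref{lemLowerF}.
\end{proof}

\section{The finite model property for $\sf GDS4$ and $\G f$}\label{secD}

In this section $X$ is $\{\dd\}$ or $\{\ff\}$. The \emph{active} letter of a nonempty word of labels is its last letter if $X=\{\dd\}$, and its first letter if $X=\{\ff\}$. Subwords need not be contiguous.

\begin{defn}
A language $L$ over the labels is \emph{good} if every $u\in L$ satisfies:
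\begin{itemize}
\item[(G1)] there is a complete pattern $P$ with $u\in\lan P\subseteq L$;
\item[(G2)] if $u=\alpha_1\cdots\alpha_k$ is nonempty, then for each defect of its active letter there is $\beta_1\cdots\beta_k\in L$ with $\alpha_i\lhd\beta_i$ for all $i$, whose active letter resolves the defect.
\end{itemize}
For $m\ge8^n$, we call $L$ \emph{$m$-bounded} if it consists of the words having no subword in some fixed set of words of length at most $m$.
\end{defn}

\begin{lem}\label{lemGood}
If $\M$ is an $X$-model, then $L(\M)$ is good and closed under subwords.
\end{lem}

\begin{proof}
Closure under subwords is clear, and (G1) follows from Lemma~\ref{lemComplete}. For (G2) with $X=\{\dd\}$, let $w_1\peq\dots\peq w_k$, and let $v_k\ler w_k$ resolve the defect. Downward confluence successively gives $v_{k-1},\dots,v_1$ with $w_i\rel v_i\peq v_{i+1}$. For $X=\{\ff\}$, start from $v_1\ler w_1$ and work upwards.
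\end{proof}

Put $K=m^{m+1}$, which bounds the number of words of length at most $m$, and $r=2K+n$. A pattern is \emph{short} if it has at most $r$ blocks.

\begin{lem}\label{lemShort}
If $L$ is $m$-bounded and $P$ is complete with $\lan P\subseteq L$, there is a short complete $Q$ with $\lan P\subseteq\lan Q\subseteq L$.
\end{lem}

\begin{proof}
Write $P=(A_1,\dots,A_k)$. Let $S_i$ be the set of words of length at most $m$ in $A_1^*\cdots A_i^*$, with $S_0=\{\varepsilon\}$. As $\lan P$ is closed under subwords, $\lan P\subseteq L$ iff $S_k\subseteq L$. Call $i$ \emph{idle} if $S_i=S_{i-1}$. Fewer than $K$ indices are not idle.

Suppose that $i$ and $i+1$ are idle and $t_i=t_{i+1}$. Then $S_{i-1}$ is closed under appending letters of $A_i\cup A_{i+1}$, within the length bound. So replacing the two blocks by their union leaves $S_k$ unchanged. It also preserves completeness, and can only enlarge $\lan P$. Repeat this as long as possible. In the end, every pair of adjacent blocks involves a non-idle index or a change of type, so there are at most $2(K-1)+n$ such pairs.
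\end{proof}

\begin{lem}\label{lemFinite}
Let $L$ be good and $m$-bounded, let $\varphi\in\Sigma$, and suppose that $L$ contains a one-letter word $\alpha_0$ with $\varphi\notin\alpha_0^+$. Then $\varphi$ fails in an $X$-model whose size is bounded by a fixed elementary function of $m$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of short complete patterns $P$ with $\lan P\subseteq L$. By (G1) and Lemma~\ref{lemShort}, $L=\bigcup_{P\in\mathcal S}\lan P$. So $\alpha_0$ occurs in $W_{\mathcal S}$, which has at most $rm\cdot2^{rm}$ elements. Let $\rel$ be the $X$-core of $\lhd$ on $W_{\mathcal S}$. By Lemma~\ref{lemTruth}, it suffices to resolve each defect of each $(P,i,\alpha)$.

Write $P=(A_1,\dots,A_k)$, and let $a_j$ be a word listing $A_j$. Suppose that $X=\{\dd\}$. The word $a_1^r\cdots a_i^r\alpha$ is in $L$. By (G2) it has a letterwise $\lhd$-image $u\in L$ whose last letter $\beta$ resolves the defect. Choose $Q\in\mathcal S$ with $u\in\lan Q$, and factor $u$ according to the blocks of $Q$.

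There are at most $r-1$ cuts. So for each $j\le i$, the image of one of the $r$ copies of $a_j$ lies within a single factor, say the $h(j)$th. Thus every $\gamma\in A_j$ has some $\gamma_j'\rhd\gamma$ in block $h(j)$ of $Q$. If $\beta$ lies in factor $l$, then $h(1)\le\dots\le h(i)\le l$. Let $Z$ consist of the pairs
\[\bigl((P,j,\gamma),(Q,h(j),\gamma_j')\bigr)\quad(j\le i,\ \gamma\in A_j)\qquad\text{and}\qquad\bigl((P,i,\alpha),(Q,l,\beta)\bigr).\]
Then $Z\subseteq{\lhd}$. If $x\peq y\mathrel Zy'$, then $x$ lies in a block $j\le i$, and its image in block $h(j)$ is $\peq$-below $y'$. Hence $Z$ is downward confluent, so $Z\subseteq{\rel}$ and the defect is resolved.

For $X=\{\ff\}$, use the word $\alpha a_i^r\cdots a_k^r$. Now $l\le h(i)\le\dots\le h(k)$, and the relation $Z$ defined in the same way for $j\ge i$ is forward confluent.
\end{proof}

It remains to find a suitable $L$ and to bound $m$. We use the fast-growing function $F_{\omega^\omega}$. The class $\hack$ consists of the problems decidable in time $F_{\omega^\omega}(q(n))$ for some multiply recursive $q$, and hardness refers to multiply recursive reductions \cite{Schmitz}. Call a function \emph{at most hyper-Ackermannian} if it is bounded by such an $F_{\omega^\omega}\circ q$. This property survives composition with elementary functions on either side \cite[Section 4]{Schmitz}.

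A sequence of words is \emph{bad} if no word is a subword of a later one. We need Higman's lemma \cite{Higman} in the following quantitative form. It is the length function theorem of \cite[Section 5]{SS}, expressed through \cite[Section 4]{Schmitz}.

\begin{fact}\label{factHigman}
Let $g$ be elementary and strictly increasing, with $g(x)>x$. Every bad sequence $u_0,u_1,\dots$ over at most $m$ letters with $|u_i|<g^i(m)$ is finite, and the lengths of its words are bounded by a function of $m$, depending only on $g$, that is at most hyper-Ackermannian.
\end{fact}

\begin{lem}\label{lemBound}
There is a good $m$-bounded language containing $L(\M)$ for every $X$-model $\M$, where $m$ is at most hyper-Ackermannian in $n$. It can be computed in time elementary in $m$.
\end{lem}

\begin{proof}
We define words $u_0,u_1,\dots$ as follows. Let $L_i$ consist of the words having none of $u_0,\dots,u_{i-1}$ as a subword. If $L_i$ is good, stop. Otherwise let $u_i\in L_i$ be a shortest word at which (G1) or (G2) fails for $L_i$. The sequence is bad by construction.

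If $L(\M)\subseteq L_i$, then $u_i\notin L(\M)$, because $L(\M)$ is good and both conditions are monotone in the language. By closure under subwords, $L(\M)\subseteq L_{i+1}$. So every $L_i$ contains every $L(\M)$.

Suppose that $L_i$ is $m$-bounded. It is then accepted by a deterministic automaton that remembers the subwords of length at most $m$ read so far. By Lemma~\ref{lemShort}, the words satisfying (G1) form the union of the sets $\lan Q\subseteq L_i$ with $Q$ short and complete. For each of the $2n$ possible defects, the words with a resolving image in $L_i$ are accepted by a nondeterministic automaton that guesses the image. The words whose active letter has that defect are also easily recognized.

The failing words thus form a Boolean combination of elementarily many languages, each with an automaton of elementary size. Determinizing and taking products, we can test for a failing word, and find a shortest one, in time elementary in $m$. In particular $|u_i|<g(m)$ for a fixed $g$ as in Fact~\ref{factHigman}.

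By induction, $L_i$ is $g^i(8^n)$-bounded and $|u_i|<g^i(g(8^n))$. Fact~\ref{factHigman} shows that the process stops and bounds the final $m$. The words $u_i$ are distinct, so there are at most $m^{m+1}$ of them.
\end{proof}

\begin{thm}\label{thmD}
For $X\in\{\{\dd\},\{\bb,\dd\},\{\ff\}\}$, the logic $\GX$ has the finite model property, $\mu_X$ is at most hyper-Ackermannian, and $\GX\in\hack$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemTwin} we may assume that $X$ is $\{\dd\}$ or $\{\ff\}$. Let $\Sigma$ be the set of subformulas of $\varphi$, and take $L$ from Lemma~\ref{lemBound}. If $\varphi$ fails at a world $w$ of an $X$-model, then $\ell(w)\in L$ and $\varphi\notin\ell(w)^+$. Conversely, any one-letter word of $L$ whose type omits $\varphi$ yields a finite countermodel of the stated size, by Lemma~\ref{lemFinite}. So validity is decided by computing $L$ and inspecting its one-letter words.
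\end{proof}

\section{A matching lower bound for $\sf GDS4$}\label{secHard}

A \emph{lossy channel system} is a finite automaton with one queue over a finite alphabet $M$. Each transition writes a letter at the tail or reads a specified letter at the head, and letters may disappear at any time.

\begin{fact}[\cite{CS}, see also {\cite[Section 6]{Schmitz}}]\label{factLCS}
Deciding whether a lossy channel system, started with an empty queue, can reach a given state is $\hack$-complete. It cannot be done in multiply recursive time.
\end{fact}

The result is often stated for a target configuration. That version reduces to ours by adding transitions that read the target contents.

\subsection{Programs}

Downward confluence lets us discard the top of a chain, and a false diamond lets us insert a letter that does not occur higher up. To reuse letters indefinitely, we alternate between two copies of the alphabet. For $e\in\{0,1\}$, put $A_e=\{b_e:b\in M\cup\{\#\}\}$.

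\begin{defn}
A \emph{program} is a finite directed graph whose vertices carry instructions $?a$ or $!a$, with $a\in A_0\cup A_1$. It has a start vertex $q_0$ carrying $!\#_0$, and a target vertex $q_*$. A vertex has \emph{phase} $e$ if it carries $?a$ with $a\in A_e$, or $!a$ with $a\in A_{1-e}$. We require every edge ending in a $!$-vertex to join vertices of the same phase.

A \emph{configuration} is a pair $(q,U)$ with $U\in A_{1-e}^*A_e^*$, where $e$ is the phase of $q$. The initial one is $(q_0,\#_0)$. An edge from $q$ to $q'$ allows the step
\begin{itemize}
\item $(q,UaV)\Rightarrow(q',Ua)$, if $q'$ carries $?a$ and $a$ does not occur in $V$;
\item $(q,UV)\Rightarrow(q',UaV)$, if $q'$ carries $!a$ and has phase $e$, $U\in A_{1-e}^*$ and $V\in A_e^*$.
\end{itemize}
\end{defn}

Steps lead from configurations to configurations, and a step into a $!$-vertex is always enabled.

\begin{lem}\label{lemProg}
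The problem of Fact~\ref{factLCS} reduces in polynomial time to reachability of the target vertex of a program.
\end{lem}

\begin{proof}
For $y=b\,c\cdots d\in M^*$, put $[y]_e=\#_e\,b_e\,\#_e\,c_e\,\#_e\cdots d_e\,\#_e$, with $[\varepsilon]_e=\#_e$. We store a queue $y$ as $[y]_0$, with its head at the right end. Let $\mathrm{pop}_e(b)$ be the sequence $?b_e\ ?\#_e$. Let $\mathrm{push}_e(b)$ be $!b_e\ !\#_e$, and let $\mathrm{push}_e(\varepsilon)$ be empty.

The sequence $\mathrm{pop}_e(b)$ turns a final segment $[y\,b\,y']_e$, where $b$ does not occur in $y'$, into $[y]_e$. The sequence $\mathrm{push}_{1-e}(b)$ turns $[x]_{1-e}[y]_e$ into $[xb]_{1-e}[y]_e$. For $z\in M\cup\{\varepsilon\}$, let $\mathrm{turn}_e(z)$ be the graph described by the regular expression
\[!\#_{1-e}\ \Bigl(\bigcup_{b\in M}\mathrm{pop}_e(b)\ \mathrm{push}_{1-e}(b)\Bigr)^*\ \mathrm{push}_{1-e}(z)\ \ ?\#_{1-e}.\]
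Its last vertex has phase $1-e$, and all the others have phase $e$. From $[y]_e$ it produces only words $[y'z]_{1-e}$ with $y'$ a subword of the reversal of $y$, and it can produce the one in which $y'$ is the whole reversal.

Represent each state of the system by a vertex carrying $?\#_0$, and add an edge from $q_0$ to the initial state. Replace each transition reading $b$ by a fresh copy of $\mathrm{pop}_0(b)$. Replace each transition writing $b$ by a fresh copy of $\mathrm{turn}_0(b)$ followed by $\mathrm{turn}_1(\varepsilon)$. The phase requirement is met.

A write turns $[y]_0$ into the code of a subword of $by$, and can produce $[by]_0$ itself. So every run of the program between state vertices is a lossy run of the system. Conversely, by induction on runs, if the system reaches a state with queue $y$, the program reaches that state with some $[y']_0$ such that $y$ is a subword of $y'$.
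\end{proof}

\subsection{From programs to formulas}

Fix a program. We use a variable for each vertex, one for each letter of $A_0\cup A_1\cup\{\star\}$, where $\star$ is a new letter, and two more variables $r_0,r_1$. Let $\Theta$ be the conjunction of:
\begin{enumerate}
\item $\neg q_*$, and $q\vee\neg q$ for each vertex $q$;
\item $a\vee r_e$, for $e\in\{0,1\}$ and $a\in A_e$;
\item $q\wedge\nec\neg q'\to\ps a$, for each edge from $q$ to a vertex $q'$ carrying $?a$;
\item $\neg(q\wedge\nec\neg q')$, for each edge from $q$ to a $!$-vertex $q'$;
\item $q\wedge\ps a\to\ps b$, for each $q$ of phase $e$ carrying $!a$ and each $b\in A_{1-e}\cup\{\star\}$;
\item $q\wedge\nec r_e\to\ps a$, for each $q$ of phase $e$ carrying $!a$.
\end{enumerate}
Let $\varphi$ be $\nec\Theta\wedge q_0\to\ps\star$.

\begin{lem}\label{lemReach}
If $q_*$ is reachable, then $\varphi\in\G d$.
\end{lem}

\begin{proof}
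Suppose that a world $w$ of a $\dd$-model satisfies $\nec\Theta\wedge q_0$ but not $\ps\star$. Then $\Theta$ holds at all worlds reachable from $w$ by $\peq$ and $\rel$, and we use only these. A chain $x_0\peq\dots\peq x_k$ \emph{represents} $(q,b_1\cdots b_k)$ if $x_0\models q$, $x_0$ avoids $\star$, and each $x_i$ with $i\ge1$ avoids $b_i$. We establish two claims.

\emph{Insertion.} Let $q$ have phase $e$ and carry $!a$. If $(q,UV)$ is represented, with $U\in A_{1-e}^*$ and $V\in A_e^*$, then so is $(q,UaV)$.

Let $j=|U|$. The world $x_j$ satisfies $q$ and avoids some $b\in A_{1-e}\cup\{\star\}$. By (5), $x_j\not\models\ps a$, so some $y\seq x_j$ avoids $a$. If $V$ is empty, we append $y$. Otherwise $x_{j+1}$ avoids a letter of $A_e$, so by (2) its whole cone satisfies $r_e$. Downward confluence gives $x_{j+1}\models\nec r_e$, and (6) gives $x_{j+1}\models\ps a$. Since $y\not\models\ps a$, local linearity yields $y\peq x_{j+1}$, and we insert $y$ there.

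\emph{Transfer.} If $x_0,\dots,x_k$ represents $(q,b_1\cdots b_k)$ and $x_j\not\models\nec\neg q'$, then $(q',b_1\cdots b_j)$ is represented.

By downward confluence there is $x_j'\ler x_j$ with $x_j'\not\models\neg q'$, and then a chain $x_0'\peq\dots\peq x_j'$ with $x_i\rel x_i'$. Each $x_i'$ avoids what $x_i$ avoids. By persistence $x_0'\not\models\neg q'$, so $x_0'\models q'$ by (1).

We now show that every reachable configuration is represented. Some world above $w$ avoids $\star$ and so represents $(q_0,\varepsilon)$. Insertion gives $(q_0,\#_0)$. For a step into a vertex $q'$ carrying $?a$, let $j$ be the last position of $a$. Then $x_j\not\models\ps a$, so $x_j\not\models\nec\neg q'$ by (3), and Transfer applies. For a step into a $!$-vertex, (4) lets us apply Transfer with $j=k$, and then we apply Insertion. Hence some world satisfies $q_*$, contradicting (1).
\end{proof}

\begin{lem}\label{lemUnreach}
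If $q_*$ is not reachable, then $\varphi\notin\G d$.
\end{lem}

\begin{proof}
A \emph{column} is either a reachable configuration or a pair $(\circ,U)$ with $U\in A_0^*\cup A_1^*$, where $\circ$ is not a vertex. The worlds of a column with word $U$ are the positions $0,\dots,|U|$ of $\star U$, ordered by $\peq$ in the natural way. Worlds of different columns are $\peq$-incomparable. Consider the following partial maps between columns.
\begin{itemize}
\item For a step $(q,UaV)\Rightarrow(q',Ua)$ into a $?$-vertex, the identity on the positions of $\star Ua$.
\item For a step $(q,UV)\Rightarrow(q',UaV)$ into a $!$-vertex, the embedding that skips the new position.
\item For a reachable $(q,UV)$ of phase $e$, with $U\in A_{1-e}^*$ and $V\in A_e^*$, the identity from the positions of $\star U$ to the column $(\circ,U)$.
\end{itemize}
Each map is monotone with a downward closed domain, and so is downward confluent. Each also preserves letters. Let $\rel$ be the reflexive and transitive closure of their union. This gives a locally linear, downward confluent frame.

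Make a vertex $q$ true exactly on the columns $(q,U)$. Make $r_e$ true exactly on the columns whose word has a letter of $A_e$. Make a letter $b$ true at position $i$ iff $b$ occurs at no position $j\ge i$ of that column. Since $\rel$ preserves letters, a position bearing $b$ avoids $b$. Consequently $\ps b$ holds at exactly the same worlds as $b$.

We check $\Theta$ at every world. Items (1) and (2) are immediate. For (3), suppose that $q$ holds and $\ps a$ fails at position $i$. Then $a$ occurs at or above $i$, so the step into $q'$ is enabled and its map is defined at $i$. Hence $\nec\neg q'$ fails at $i$. Item (4) holds because steps into $!$-vertices are always enabled and have total maps.

For (5) and (6), a reachable configuration at $q$ has a word $UaV$ with $U\in A_{1-e}^*$ and $V\in A_e^*$. In this column $\ps a$ holds exactly at the positions of $V$. So does $\ps b$ at those positions, for $b\in A_{1-e}\cup\{\star\}$, which gives (5). Every other position sees the column $(\circ,Ua)$, where $r_e$ is false, which gives (6).

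Thus $\varphi$ fails at position $0$ of the initial configuration.
\end{proof}

\begin{thm}\label{thmHard}
$\sf GDS4$ is $\hack$-complete, and $\mu_\dd$ has no multiply recursive upper bound.
\end{thm}

\begin{proof}
Membership is Theorem~\ref{thmD}. Hardness follows from Fact~\ref{factLCS} and Lemmas~\ref{lemProg}--\ref{lemUnreach}, since $\varphi$ is computed in polynomial time. A multiply recursive bound on $\mu_\dd$ would let us decide $\sf GDS4$ in multiply recursive time by exhaustive search, contradicting Fact~\ref{factLCS}.
\end{proof}

Collecting Theorems~\ref{thmAx}, \ref{thmB}, \ref{thmF}, \ref{thmD} and~\ref{thmHard} gives our main result.

\begin{thm}\label{thmMain}
For every $X\subseteq\{\ff,\bb,\dd\}$, the logic $\GX$ has the finite model property and is decidable, and $\mu_X$ is at most hyper-Ackermannian. Moreover:
\begin{enumerate}
\item If $X\subseteq\{\bb\}$, then $\mu_X(n)=2^{\Theta(n)}$.
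\item If $\{\ff\}\subsetneq X$, then $\mu_X(n)=2^{\Theta(n\log n)}$.
\item If $\dd\in X$ and $\ff\notin X$, then $\GX={\sf GDS4}$ is $\hack$-complete and not finitely axiomatizable, and $\mu_X$ has no multiply recursive upper bound.
\end{enumerate}
\end{thm}

\section{Concluding remarks}

The finite model property of $\sf GS4$ holds for every choice of confluence conditions on locally linear frames, but at very different costs. In the chain $\G b\subseteq{\sf GDS4}\subseteq{\sf GS4^c}$, the two outer logics have exponential countermodels, while the middle one has no multiply recursive bound. In particular, no filtration producing models of elementary size can work for it.

We have not determined the growth of $\mu_\ff$. The logic $\G f$ does not extend $\sf CS4$. To see this, take four worlds whose only non-reflexive arrows are $x\rel y\peq z\rel u$, and make $p$ false only at $u$. This is an $\ff$-model in which $\nec p\to\nec\nec p$ fails at $x$. The reduction of Section~\ref{secHard} needs $\Theta$ to survive arbitrarily many alternations of $\peq$ and $\rel$, so it does not transfer to $\G f$. It would be interesting to know whether $\mu_\ff$ is elementary.

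Finally, Theorem~\ref{thmAx} axiomatizes downward confluence without assuming local linearity, whereas Section~\ref{secHard} uses local linearity to place each inserted letter. Our methods do not determine the complexity of $\sf DS4$.

\end{document}
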